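\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\setlist[enumerate]{label=(\roman*),leftmargin=8mm,noitemsep,topsep=3pt}

\title{Flips in acyclic orientations of complete bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The flip graph~$\cA(G)$ of a graph~$G$ has the acyclic orientations of~$G$ as nodes, and two of them are adjacent if they differ in the direction of one arc.
In~1993, Savage, Squire and West showed that $\cA(K_{m,n})$, $m,n\geq 2$, has no Hamilton cycle if $m$ or~$n$ is even.
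The case that both are odd has been open since then.
We prove that $\cA(K_{m,n})$ has a Hamilton cycle for all but finitely many pairs of odd numbers~$m,n$.
In fact, with finitely many exceptions, these graphs have a Hamilton path between any two nodes of opposite parity.
Following an idea of Acharya, M\"utze and Verciani, we partition the flip graph into hypercubes and join them along a spanning tree of a reduced graph.
Many of our hypercubes are single nodes, and we cancel the resulting parity defects by a network flow.
\end{abstract}

\maketitle

\section{Introduction}

An orientation of a graph~$G$ is \emph{acyclic} if it has no directed cycle, and a \emph{flip} reverses one arc so that the orientation stays acyclic.
We write~$\cA(G)$ for the graph whose nodes are the acyclic orientations of~$G$ and whose edges are the flips.
It is the skeleton of the graphic zonotope of~$G$.
If $G$ is a tree, then $\cA(G)$ is a hypercube, and if $G$ is complete, then it is the graph of the permutahedron.
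A Hamilton cycle in~$\cA(G)$ is a cyclic Gray code for the acyclic orientations of~$G$; see the surveys~\cite{Sav97,Mut23}.

The graph~$\cA(G)$ is bipartite, so it can only have a Hamilton cycle if its two partition classes have the same size.
Edelman asked whether this condition is sufficient (see~\cite{Sav97}).
Savage, Squire and West~\cite{SSW93} found Hamilton cycles for several families of graphs, most notably for chordal graphs.
Their construction inserts a simplicial vertex in a zigzag fashion, and it has been extended to hypergraphs~\cite{CHMMM23} and to supersolvable hyperplane arrangements~\cite{BCMMM25,KSSW25}.
For general~$G$, Pruesse and Ruskey~\cite{PR95} proved that the prism over~$\cA(G)$ has a Hamilton cycle, which gives a listing with one or two flips per step.

\subsection{The problem of Savage, Squire and West}

This paper is about the flip graph $\cA_{m,n}:=\cA(K_{m,n})$ of the complete bipartite graph.
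For $m=1$ it is the $n$-dimensional hypercube.
For $m,n\geq 2$, the graph~$K_{m,n}$ has no simplicial vertex, so the zigzag method does not apply.
If in addition $m$ or~$n$ is even, then the partition classes of~$\cA_{m,n}$ have different sizes~\cite{SSW93}.
If $m$ and~$n$ are both odd, then reversing all arcs exchanges the two classes, and this obstacle disappears.
Whether there is a Hamilton cycle in this case was left open in~\cite{SSW93}.
The problem is singled out in Savage's survey~\cite{Sav97}, and it was raised again in~2026 by M\"uhlherr and Poullot~\cite[Question~B.5]{MP26}.
We are not aware of an earlier solution for any infinite family of odd pairs with $m,n\geq 3$.
We solve the problem for all but finitely many pairs.

\begin{theorem}
\label{thm:cycle}
There is a constant~$n_0$ such that for all odd~$m,n$ with $\max\{m,n\}\geq n_0$, the graph~$\cA_{m,n}$ has a Hamilton cycle.
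\end{theorem}

Only one of the two parameters has to be large, so the theorem covers $K_{3,n}$, $K_{n,n}$ and everything in between.
Together with~\cite{SSW93}, it shows that for $m,n\geq 2$ with $\max\{m,n\}\geq n_0$, the graph~$\cA_{m,n}$ has a Hamilton cycle if and only if $mn$ is odd.
The constant~$n_0$ that comes out of our proof is very large, and we do not settle the pairs below it.

A bipartite graph is \emph{Hamilton-laceable} if any two nodes from different partition classes are the ends of a Hamilton path.
We obtain Theorem~\ref{thm:cycle} from the following stronger result.

\begin{theorem}
\label{thm:lace}
There is a constant~$n_0$ such that for all odd~$m,n$ with $\max\{m,n\}\geq n_0$, the graph~$\cA_{m,n}$ is Hamilton-laceable.
\end{theorem}

It is instructive to forget the vertex labels on both sides of~$K_{m,n}$.
An acyclic orientation then becomes a bitstring with $m$ zeros and $n$ ones, and a flip becomes an adjacent transposition.
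For odd~$m,n$ the resulting graph has a Hamilton path~\cite{BW84,EHR84}, but it has no Hamilton cycle, as two of its nodes have degree~1.
Moreover, different bitstrings stand for very different numbers of orientations, so there is no direct way to lift this path to~$\cA_{m,n}$.

\subsection{Hypercubes and reduced graphs}

Our starting point is the method by which Acharya, M\"utze and Verciani~\cite{AMV24} list colorful triangulations of a convex polygon.
They partition the flip graph into hypercubes spanned by independent flips, and they contract each hypercube to obtain a reduced graph.
A spanning tree of small degree in the reduced graph is then expanded to a Hamilton cycle, using that hypercubes have Hamilton cycles through a few prescribed edges.
A similar scheme appears in Verhoeff's recent work on multiset permutations~\cite{Ver26}, where the hypercubes arise from grouping positions into dominoes.

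We also use dominoes to partition~$\cA_{m,n}$ into hypercubes.
In contrast to~\cite{AMV24}, their dimensions range from~0 to~$n-2$, which causes two difficulties.
Firstly, a hypercube of low dimension has no room for gluing.
We show that there are far more ways to leave such a hypercube towards higher dimensions than to enter it from lower ones.
Secondly, a hypercube of dimension~0 is unbalanced, and its surplus has to be carried to a place with the opposite surplus.
We do this with a network flow, whose congestion we bound by an encoding argument in the spirit of Jerrum and Sinclair~\cite{JS89}.

\subsection{Outline of this paper}

Section~\ref{sec:prelim} encodes orientations by chains of sets and provides tools about flows and hypercubes.
Section~\ref{sec:cubes} describes the partition of~$\cA_{m,n}$ and analyzes the reduced graph.
Theorems~\ref{thm:cycle} and~\ref{thm:lace} are proved in Section~\ref{sec:proof}, and Section~\ref{sec:open} lists some remaining problems.

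\section{Preliminaries}
\label{sec:prelim}

We write $[n]:=\{1,\ldots,n\}$.
Unless stated otherwise, $m$ and~$n$ are odd, $3\leq m\leq n$, and $n$ is sufficiently large.
The lower bound on~$n$ and all constants hidden in $\cO$-notation are independent of~$m$.
We use two thresholds for the dimension of a hypercube, namely
\[ D:=120 \quad\text{and}\quad L:=\lceil n^{1/5}\rceil. \]

\subsection{Orientations and chains}

We label the two sides of~$K_{m,n}$ by~$[m]$ and~$[n]$, and we call the vertices of the second side \emph{tokens}.
An orientation is encoded by the tuple $X=(X_1,\ldots,X_n)$, where $X_b\subseteq[m]$ is the set of in-neighbors of the token~$b$.
Two incomparable sets give a directed 4-cycle.
If all sets are comparable, then they are initial segments of one ordering of~$[m]$, and inserting the tokens into it gives a topological order.
Hence $X$ is acyclic if and only if $\{X_1,\ldots,X_n\}$ is a chain, called the \emph{chain of~$X$}.
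A flip adds one element to, or removes one element from, one set~$X_b$.

The \emph{level} of the token~$b$ is $f(b):=|X_b|$, and $f\in\{0,\ldots,m\}^n$ is the \emph{level vector} of~$X$.
A level is \emph{occupied} if it is the level of some token.
We put $\sgn(X):=(-1)^{f(1)+\cdots+f(n)}$, and we call $X$ \emph{even} or \emph{odd} accordingly.
The \emph{complement}~$\overline{X}$, obtained by reversing all arcs, has the level vector~$m-f$.
As $mn$ is odd, we have
\begin{equation}
\label{eq:sign}
\sgn(\overline{X})=-\sgn(X).
\end{equation}

For a permutation~$\sigma$ of~$[m]$ and a level vector~$f$, let $X(\sigma,f)$ be the node whose $b$th set is $\{\sigma(1),\ldots,\sigma(f(b))\}$.
Every node has this form.
To \emph{slide} a token to a given level means to change its entry of~$f$ monotonically in steps of~1 until it has this level.
For every fixed~$\sigma$, a sequence of slides gives a walk in~$\cA_{m,n}$.

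For $\Lambda\subseteq\{0,\ldots,m\}$, let $\mu(\Lambda)$ be the number of chains of subsets of~$[m]$ whose set of sizes is~$\Lambda$.
We have $\mu(\Lambda)=m!/\prod_i \gamma_i!$, where the~$\gamma_i$ are the gaps between consecutive elements of $\Lambda\cup\{0,m\}$.
Each of these chains consists of initial segments of exactly $m!/\mu(\Lambda)$ permutations.
The function~$\mu$ is monotone under inclusion, and
\begin{equation}
\label{eq:mu}
\mu(\Lambda\cup\{\ell\})\leq m\cdot\mu(\Lambda)\quad\text{if $\ell$ is within distance~1 of $\Lambda\cup\{0,m\}$.}
\end{equation}
We write $\mu(f):=\mu(\Lambda)$ if $\Lambda$ is the set of levels occupied in~$f$.

\subsection{Flows}

A \emph{flow} in a directed multigraph assigns a real number to each arc, where a negative number means that the flow runs against the arc.
For flows in an undirected graph we fix an arbitrary orientation.
A \emph{bundle} at a vertex~$v$ is a set of arcs that all enter~$v$ or all leave~$v$, and its value is the sum of the values of its arcs.

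\begin{lemma}
\label{lem:round}
Consider a flow whose net outflow at every vertex is an integer, and a family of pairwise disjoint bundles at every vertex.
Then there is an integer flow with the same net outflows in which the value of each arc and of each bundle is the floor or the ceiling of its old value.
\end{lemma}

\begin{proof}
For each bundle at~$v$, attach its arcs to a new vertex instead of~$v$, and join the new vertex to~$v$ by an arc that carries the value of the bundle.
Now apply the integrality theorem for flows with integer lower and upper bounds~\cite[Ch.~11]{Sch03}.
\end{proof}

\subsection{Hypercubes}

We write~$Q_d$ for the $d$-dimensional hypercube, and we put $\sgn(t):=+1$ for its even nodes and $\sgn(t):=-1$ for its odd nodes.
A set~$T$ of nodes is \emph{balanced} if it has equally many even and odd nodes.
A \emph{pairing} of~$T$ is a partition of~$T$ into sets of size~2.
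We need the following theorem of Caha and Koubek, whose bound was later sharpened by Gregor and Dvo\v{r}\'ak~\cite{GD08}.

\begin{lemma}[\cite{CK07}]
\label{lem:paths}
Let $T$ be a balanced set of $2k$ nodes of~$Q_d$, where $k\geq 1$ and $6k\leq d$.
For every pairing of~$T$, there are $k$ disjoint paths that join the $k$ pairs and together visit all nodes of~$Q_d$.
\end{lemma}

The next lemma allows many more prescribed nodes, provided that most of them are far apart.
As in Fink's proof of Kreweras' conjecture~\cite{Fin07}, we treat a pairing~$M$ as a set of additional edges, and we write $Q_d+M$ for the resulting multigraph.

\begin{lemma}
\label{lem:pairing}
Let $d\geq D$, and let $T$ be a nonempty balanced set of nodes of~$Q_d$.
Suppose that after discarding at most~10 nodes of~$T$, any two remaining nodes have distance greater than $D+2\log_2|T|$.
Then for every pairing~$M$ of~$T$, there is a Hamilton cycle in~$Q_d+M$ that contains~$M$.
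\end{lemma}

\begin{proof}
Fixing the last $d-D$ coordinates splits~$Q_d$ into copies of~$Q_D$.
We call them \emph{layers} and identify them with the nodes of $R:=Q_{d-D}$.
Let $\hat t$ be the layer containing~$t\in T$.
For any layer~$u$, at most one undiscarded node~$t$ satisfies $\dist(u,\hat t)\leq\log_2|T|$ in~$R$.
Hence $u$ contains at most~11 nodes of~$T$, and
\begin{equation}
\label{eq:sparse}
\sum\nolimits_{t\in T}2^{-\dist(u,\hat t)}\leq 10+1+1=12.
\end{equation}

For $t\in T$ we define a flow~$\varphi_t$ in~$R$.
Place one unit of mass on~$\hat t$, and for $j=1,\ldots,d-D$ let every node pass half of its current mass to its neighbor in direction~$j$.
In the end the mass is distributed uniformly.
If $j$ is the last coordinate in which $u\neq\hat t$ differs from~$\hat t$, then $u$ receives the mass~$2^{-j}$ and passes on less than that.
So the edges at~$u$ carry at most $2\cdot 2^{-\dist(u,\hat t)}$ in total, and this also holds for~$u=\hat t$.

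Let $\varphi:=-\sum_{t\in T}\sgn(t)\varphi_t$.
As $T$ is balanced, the uniform distributions cancel, and the net outflow of~$\varphi$ at~$u$ is the number of odd nodes minus the number of even nodes of~$T$ in the layer~$u$.
By~\eqref{eq:sparse}, the edges at~$u$ carry at most~24 in total.
We orient~$R$ so that $\varphi\geq 0$ and apply Lemma~\ref{lem:round}, with the entering arcs and the leaving arcs as the two bundles at each node.
In the resulting integer flow, the edges at~$u$ carry at most~26 units.

For every unit sent from~$u$ to~$u'$, we select an edge of~$Q_d$ from an even node of the layer~$u$ to an odd node of the layer~$u'$.
For every edge~$uu'$ of a fixed Hamilton path of~$R$ we select two more such edges, one in each direction.
There are $2^{D-1}$ disjoint candidates each time, so we can keep the selected edges disjoint from each other and from~$T$.
Mark their ends and the nodes of~$T$.
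In every layer, the marked nodes form a nonempty balanced set.
Its size is even and at most $11+26+4=41$, so it is at most~40.

The selected edges and~$M$ form a connected multigraph on the layers, possibly with loops, in which all degrees are even.
An Euler tour of it induces a pairing of the marked nodes in each layer.
As $6\cdot 20\leq D$, Lemma~\ref{lem:paths} joins these pairs by paths that partition the layer.
This turns the tour into the required cycle.
\end{proof}

\section{A partition into hypercubes}
\label{sec:cubes}

\subsection{Dominoes and the reduced graph}

As $m$ is odd, the levels split into the \emph{dominoes} $\{0,1\},\{2,3\},\ldots,\{m-1,m\}$, and the reflection $\ell\mapsto m-\ell$ maps dominoes to dominoes.
Fix a level vector~$f$.
A token~$b$ is \emph{free} if both levels of its domino are occupied by tokens smaller than~$b$.

Consider a domino with the tokens $b_1<\cdots<b_c$, where $c\geq 1$, and let $j$ be maximal such that $b_1,\ldots,b_j$ have the same level.
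We call $(f(b_1),j)$ the \emph{run} of the domino, and $j$ its \emph{length}.
There are at most~$2n$ possible runs for each domino.
The free tokens in this domino are $b_{j+2},\ldots,b_c$.
The \emph{pattern} of~$f$ records the domino of every token and the run of every nonempty domino.
It determines which tokens are free, the levels of all other tokens, and the set of occupied levels.
For example, let $m=5$ and $f=(2,0,2,3,2,1,0)$.
The first domino has the tokens $2,6,7$ and the run~$(0,1)$, the second has the tokens $1,3,4,5$ and the run~$(2,2)$, and the free tokens are~5 and~7.

We group the nodes of~$\cA_{m,n}$ by their pattern and their chain, and we call these groups \emph{cubes}.
Within a cube~$Q$, every free token chooses independently between the two sets of the chain whose sizes lie in its domino, and all other tokens are fixed.
So $Q$ induces a hypercube whose dimension~$d(Q)$ is the number of free tokens.
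There are $\mu(f)$ cubes with the pattern of~$f$, and the permutations of~$[m]$ act transitively on them.
Complementation maps every cube~$Q$ to a cube~$\overline{Q}$.
We call~$Q$ \emph{large} if $d(Q)\geq D$, and \emph{huge} if $d(Q)\geq L$.

The \emph{reduced graph} has the cubes as nodes, and two cubes form a \emph{link} if an edge of~$\cA_{m,n}$ joins them.
The \emph{width} of an edge~$XY$ that changes the token~$b$ is the number of tokens other than~$b$ that are free in both~$X$ and~$Y$.
The width of a link is the largest width of an edge between its two cubes.

\begin{lemma}
\label{lem:links}
The reduced graph has the following properties.
\begin{enumerate}
\item Its maximum degree is at most~$8n^4$.
\item If $QQ'$ is a link of width~$w\geq 1$, then there are $2^{w-1}$ disjoint edges from even nodes of~$Q$ to odd nodes of~$Q'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $XY$ be an edge with $X\in Q$ that changes the token~$b$.
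Given~$Q$, there are at most $n\cdot 2\cdot m$ choices for $(b,X_b,Y_b)$.
They determine the pattern of~$Y$ up to the runs of at most two dominoes.
The chain of~$Y$ is obtained by adding~$Y_b$ to the chain of~$X$ and keeping the sets whose sizes are occupied in~$Y$.
This leaves at most $2nm(2n)^2\leq 8n^4$ possibilities for the cube of~$Y$, which proves~(i).

For~(ii), suppose that $Y\in Q'$ and that $XY$ has width~$w$.
Let $c\neq b$ be free in~$X$ and~$Y$, and let $\ell$ be the other level of its domino.
This level is occupied in both nodes, and $b$ has level~$\ell$ in at most one of them.
So it is occupied by a token other than~$b$, and the two chains have the same set of size~$\ell$.
Consequently, switching any subset of these $w$ tokens to their other levels, in both~$X$ and~$Y$, gives an edge between~$Q$ and~$Q'$.
These $2^w$ edges are disjoint, and half of them have their even end in~$Q$.
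\end{proof}

\subsection{Leaving cubes of low dimension}
\label{sec:leave}

The \emph{excess} of a cube~$Q$ is $e(Q):=\sum_I\max\{c_I-2,0\}$, where $c_I$ is the number of tokens in the domino~$I$.
For every cube~$Q$ that is not huge we define a set of \emph{moves}, each of which changes the level of one non-free token by~1.

\smallskip
\emph{Case~1: $e(Q)\geq\sqrt{n}$.}
Take a domino with tokens $b_1<\cdots<b_c$ and run length~$j$, and an index~$i$ with $2\leq i\leq\min\{j,c-1\}$.
The move sends~$b_i$ to the other level of this domino.
Afterwards the run length is~$i-1$, and $b_{i+1},\ldots,b_c$ are free.
So all free tokens stay free, at least one more token becomes free, and the excess is unchanged.
For $c\geq 3$, the number of indices~$i$ is $c-2$ minus the number of free tokens in the domino.
Hence there are $e(Q)-d(Q)\geq\sqrt{n}-L$ moves.

\smallskip
\emph{Case~2: $e(Q)<\sqrt{n}$.}
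Take three consecutive dominoes with exactly two tokens each, and a token in the middle one.
The move sends this token to the adjacent level outside its domino.
The three dominoes have no free tokens before the move.
So all free tokens stay free, and the excess increases by~1.
To count the moves, write $e:=e(Q)$ and note that
\[ 0\leq\sum\nolimits_I\max\{2-c_I,0\}=e+(m+1)-n\leq e+1, \]
where we used~$m\leq n$.
Thus there are at least $(n-e)/2$ dominoes, and all but at most $2e+1$ of them have exactly two tokens.
It follows that there are at least~$n/2$ moves.

\smallskip
A \emph{random step} from a node~$X\in Q$ first picks a move uniformly at random, and then picks uniformly one of the flips that realize it.
Such a flip exists, as $X$ has the form~$X(\sigma,f)$.
The possible new sets of the moving token, and the cubes that they lead to, are the same for all~$X\in Q$.
We can therefore write $p(Q,Q')$ for the probability that the step ends in the cube~$Q'$.

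\begin{lemma}
\label{lem:leave}
Let $\varepsilon:=n^{-1/11}$.
\begin{enumerate}
\item If $p(Q,Q')>0$, then $QQ'$ is a link of width~$d(Q)$, and we have $d(Q')\geq d(Q)$ and $d(Q')+e(Q')>d(Q)+e(Q)$.
\item Every cube~$Q'$ satisfies $\sum_Q p(Q,Q')\leq\varepsilon$, where $Q$ ranges over all cubes that are not huge.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(i) follows from the description of the moves.
Different moves from~$Q$ lead to different patterns, so $p(Q,Q')$ is at most the reciprocal of the number of moves from~$Q$.
It remains to count the cubes~$Q$ with $p(Q,Q')>0$.

If one of them is in Case~1, then at most $d(Q)+1\leq L$ dominoes have a free token in~$Q'$, and the move took place in one of these dominoes.
Its old run length satisfies $c-L\leq j\leq c$, because $d(Q)<L$.
The domino and~$j$ determine the pattern of~$Q$.
They also determine the chain of~$Q$, as it is contained in the chain of~$Q'$.
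So there are at most $L(L+1)$ such cubes.

If one of them is in Case~2, then $e(Q')<\sqrt{n}+1$, and the move ended in a domino that has three tokens in~$Q'$.
There are at most $\sqrt{n}+1$ choices for this domino, three for the moved token~$b$, two for the domino that $b$ came from, and four for the levels of the other two tokens.
These choices determine the pattern of~$Q$.
The old set of~$b$ lies between its new set and the set of the token that stayed behind in its old domino.
These two sets belong to the chain of~$Q'$, and their sizes differ by at most~2.
This leaves at most two choices for the old set of~$b$, and hence for the chain of~$Q$.
Altogether,
\[ \sum\nolimits_Q p(Q,Q')\leq\frac{L(L+1)}{\sqrt{n}-L}+\frac{48(\sqrt{n}+1)}{n/2}=\cO(n^{-1/10}). \qedhere \]
\end{proof}

\subsection{Wide links}

A link is \emph{wide} if its width is at least~$L-5$.
Both cubes of a wide link are large, and we write~$\cW$ for the graph formed by the large cubes and the wide links.
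In the next two proofs we use that the smallest token on any level is not free.
Thus sliding some free tokens does not affect the freeness of the other free tokens.

\begin{lemma}
\label{lem:conn}
All huge cubes lie in the same component of~$\cW$.
\end{lemma}

\begin{proof}
Let $X=X(\sigma,f)$ lie in a huge cube, let $B$ be its set of free tokens, and let $h_1<h_2$ be the two smallest of them.
Keeping~$\sigma$ fixed, we slide $h_1$ to level~0, then $h_2$ to level~1, and then the other tokens of~$B$ to level~0.
Next we slide the token~1, which is not in~$B$, to level~1, and the other tokens outside~$B$ to level~0.
Lastly we slide~$h_2$ to level~0.
Every token in $B\setminus\{h_1,h_2\}$ is free whenever it is at rest.
So all edges of this walk have width at least~$L-3$, and the walk projects to a walk in~$\cW$.
It ends at~$Z_{\sigma(1)}$, where $Z_a:=(\{a\},\emptyset,\ldots,\emptyset)$.
Using the levels~$m$ and~$m-1$ in place of~0 and~1, we obtain such a walk from~$X$ to~$\overline{Z_{\sigma(m)}}$ as well.

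The node~$Z_a$ has $n-2$ free tokens, and it has the form~$X(\sigma,f)$ for every~$\sigma$ with $\sigma(1)=a$.
Hence the cubes of~$Z_a$ and~$\overline{Z_c}$ lie in the same component whenever $a\neq c$.
As $m\geq 3$, the cubes of $Z_1,\ldots,Z_m$ all lie in one component.
\end{proof}

The following lemma provides the flow that cancels parity defects.
It is important that we do not send flow from~$Q$ to~$\overline{Q}$ specifically.
Instead, we keep~$\sigma$ fixed and only reflect the level vector, which leads to some cube with the same pattern as~$\overline{Q}$.

\begin{lemma}
\label{lem:mirror}
Let $\beta$ assign to every huge cube a number in~$[-1,1]$ that depends only on its pattern, such that $\beta(\overline{Q})=-\beta(Q)$.
Then there is a flow in~$\cW$ that has net outflow~$\beta(Q)$ at every huge cube~$Q$, net outflow~0 at all other cubes, and absolute value at most~$n^{\cO(1)}$ on every link.
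\end{lemma}

\begin{proof}
For every pattern with $\beta>0$ we fix one level vector~$f$ with this pattern, and we write~$\beta_f$ for the value of~$\beta$.
We construct a sequence of slides from~$f$ to~$m-f$, called the \emph{route} of~$f$.
The four smallest free tokens $h_1,\ldots,h_4$ of~$f$ serve as \emph{helpers}.
The sets
\[ E_i:=\{2i,\,2i+1,\,m-2i-1,\,m-2i\},\qquad i=0,\ldots,\lfloor(m-1)/4\rfloor, \]
partition the levels, and each of them is the union of a domino and its reflection.
For each~$i$ in increasing order we perform a \emph{round} with two phases:
\begin{enumerate}[label=(\alph*)]
\item Slide $h_1,h_2,h_3,h_4$, in this order, to the levels $2i$, $2i+1$, $m-2i$, $m-2i-1$, respectively.
\item For each non-helper~$b$ with $f(b)\in E_i$, in increasing order of~$b$, slide~$b$ to the level $m-f(b)$.
\end{enumerate}
In a final phase we slide each helper~$h$ to the level~$m-f(h)$.
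The route has $\cO(n^2)$ steps.
We establish three properties of it.

\smallskip
\emph{Every step has width at least~$L-5$.}
Let $c$ be a non-helper that is free in~$f$.
It suffices to show that $c$ is free whenever it is at rest.
Let $f(c)\in E_i$.
During phase~(b) of round~$i$, all levels in~$E_i$ are occupied by helpers, and these are smaller than~$c$.
For all other times, consider the smallest tokens on the two levels of the domino of~$c$ in~$f$.
They are smaller than~$c$ and are not helpers.
Either both of them and~$c$ have been reflected, or none of the three has, so $c$ is free.

\smallskip
\emph{Every level vector~$g$ on the route satisfies $\mu(f)\leq m^4\mu(g)$.}
Let $\Lambda$ and~$\Lambda'$ be the sets of levels occupied in~$f$ and~$g$, respectively.
Every level of~$\Lambda$ is occupied in~$f$ by a non-helper.
In the final phase, $\Lambda'$ therefore contains the reflection of~$\Lambda$, and $\mu(f)\leq\mu(g)$.
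Now let~$g$ occur in round~$i$.
Let $\rho$ be the map that fixes the levels $2i,\ldots,m-2i$ and reflects all others.
Then $\rho(\Lambda\cup E_i)\subseteq\Lambda'\cup E_i$.
As $\Lambda\cup E_i$ contains~$2i$ and~$m-2i$, applying~$\rho$ only permutes its gaps.
Consequently,
\[ \mu(f)\leq\mu(\Lambda\cup E_i)=\mu(\rho(\Lambda\cup E_i))\leq\mu(\Lambda'\cup E_i). \]
For $i\geq 1$, the order of slides in phase~(a) ensures that throughout round~$i$, one helper has level $2i-1$ or~$2i$, and one has level $m-2i+1$ or~$m-2i$.
Hence we can add the levels of~$E_i$ to~$\Lambda'$ one at a time so that \eqref{eq:mu} applies, and this is also possible for~$i=0$.
We conclude that $\mu(\Lambda'\cup E_i)\leq m^4\mu(g)$.

\smallskip
\emph{Every pattern occurs at most $n^{\cO(1)}$ times on all routes together.}
Let $g$ lie on the route of~$f$.
We show that the pattern of~$f$, and hence $f$ itself, can be recovered from the pattern of~$g$ and $\cO(\log n)$ further bits.
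We record the current round~$i$ and phase, the helpers, the token~$b$ that is currently sliding, and the levels in~$f$ of these at most five tokens.
Every other token~$c$ satisfies $g(c)=f(c)$ or $g(c)=m-f(c)$.
Which case applies is determined by the recorded data, by~$c$, and by the set~$E_j$ that contains~$g(c)$.
So we know the domino of every token in~$f$.
Suppose that $j\neq i$ and that $E_j$ contains none of the recorded tokens, neither in~$f$ nor in~$g$.
Then $f$ and~$g$ agree on the tokens in~$E_j$ up to a known reflection, so we know the runs of~$f$ in~$E_j$.
There are at most~11 other sets~$E_j$, and we record the runs of~$f$ in those.

\smallskip
For each of the fixed vectors~$f$ and each permutation~$\sigma$, the route of~$f$ gives a walk from $X(\sigma,f)$ to~$X(\sigma,m-f)$.
By the first property it projects to a walk in~$\cW$, along which we send the amount $\beta_f\,\mu(f)/m!$.
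Every cube with the pattern of~$f$ is the start of $m!/\mu(f)$ of these walks, so it sends~$\beta_f$.
As $\mu(m-f)=\mu(f)$, every cube with the pattern of~$m-f$ receives~$\beta_f$.
Since $\beta(\overline{Q})=-\beta(Q)$, all net outflows are as required.

Lastly, fix a cube~$Q$, and let $g$ be a vector on the route of~$f$ that has the pattern of~$Q$.
There are $m!/\mu(g)$ permutations~$\sigma$ with $X(\sigma,g)\in Q$.
By the second property, they carry a total amount of $\beta_f\,\mu(f)/\mu(g)\leq m^4$.
By the third property, the total amount that passes through~$Q$ is at most~$n^{\cO(1)}$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:cycle} and~\ref{thm:lace}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:lace}]
By symmetry we may assume that~$m\leq n$.
For $m=1$ the claim follows from Lemma~\ref{lem:paths} with $k=1$, so let $m\geq 3$.
Let $S_0$ be an even node and $S_1$ an odd node of~$\cA_{m,n}$.
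We add an extra edge~$S_0S_1$, and we construct a Hamilton cycle through this edge.
A node is called \emph{exceptional} if its cube is not large.
The plan is to cover the exceptional nodes by paths, to connect and balance the large cubes by further edges, and then to apply Lemma~\ref{lem:pairing} in every large cube.

\smallskip
\emph{Step~1: A fractional flow.}
We define a weighted network~$\cN$ whose vertices are the exceptional nodes and the large cubes.
An exceptional node~$X$ has one leaving arc for every edge~$XY$ that a random step from~$X$ can take, weighted by its probability.
This arc ends at~$Y$ if $Y$ is exceptional, and at the cube of~$Y$ otherwise.
A large cube~$Q$ that is not huge has an arc of weight $p(Q,Q')$ to every~$Q'$ with $p(Q,Q')>0$.
The sinks of~$\cN$ are the huge cubes, and at every other vertex the leaving weights sum to~1.
By Lemma~\ref{lem:leave}, the network is acyclic, exceptional nodes are entered only from exceptional nodes, and the entering weights at any vertex sum to at most~$2^D\varepsilon$.
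We give each exceptional node~$X$ the supply $s^\circ(X):=2\sgn(X)$, and each large cube the supply~0.

We also use a modified version of these data that accounts for~$S_0$ and~$S_1$.
For every exceptional node, we condition the random step on not ending in~$S_0$ or~$S_1$, which at most doubles each weight.
Moreover, for $i=0,1$ we subtract $\sgn(S_i)$ from the supply of the vertex that is or contains~$S_i$, and we denote the new supplies by~$s$.
Let $P^\circ$ and~$P$ be the original and the modified weight matrix, where the weights of parallel arcs are added.
As $\cN$ is acyclic, there are unique row vectors~$z^\circ$ and~$z$ with
\[ z^\circ=s^\circ+z^\circ P^\circ\qquad\text{and}\qquad z=s+zP. \]
We consider the flow in which every non-sink~$v$ distributes~$z(v)$ among its leaving arcs in proportion to their modified weights.

We claim that $|z(v)|\leq 2$ for all vertices~$v$, and that
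\begin{equation}
\label{eq:z}
1\leq\sgn(X)\,z(X)\leq 2\quad\text{for all exceptional nodes~$X$.}
\end{equation}
We argue by induction along a topological order.
The absolute values of the flow on the arcs entering~$v$ sum to at most
\begin{equation}
\label{eq:in}
2\cdot 2\cdot 2^D\varepsilon\leq 1.
\end{equation}
For a cube~$v$ this suffices, as $|s(v)|\leq 1$.
An exceptional node~$X$ is entered only from exceptional nodes of the other parity, so its inflow has the sign~$-\sgn(X)$ or is zero.
It is zero if $X\in\{S_0,S_1\}$.
This proves the claim.
The same argument gives $|z^\circ(v)|\leq 2$ for all~$v$, and $|z^\circ(Q)|\leq 1$ for all large cubes~$Q$.

Every huge cube~$Q$ is left with the amount~$z(Q)$, which we pass on through~$\cW$.
The original weights are invariant under permutations of~$[m]$ and under complementation.
Permutations preserve~$s^\circ$, and by~\eqref{eq:sign} complementation negates it.
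Hence Lemma~\ref{lem:mirror} applies to the restriction of~$z^\circ$ to the huge cubes.
For the difference of the two vectors we have
\[ z-z^\circ=\eta+(z-z^\circ)P,\qquad\text{where }\ \eta:=s-s^\circ+z^\circ(P-P^\circ). \]
The matrices~$P$ and~$P^\circ$ have the same row sums, and they differ only in the at most $2n^2$ rows of neighbors of~$S_0$ and~$S_1$.
So the entries of~$\eta$ sum to~0, and their absolute values sum to~$\cO(n^2)$.
The equation says that the values of $z-z^\circ$ at the sinks arise by splitting each entry of~$\eta$ among the sinks.
Hence these values also sum to~0, and their absolute values sum to~$\cO(n^2)$.
By Lemma~\ref{lem:conn}, they are the net outflows of a flow on a tree in~$\cW$ that carries~$\cO(n^2)$ on each link.
Regarding the links of~$\cW$ as additional arcs, we obtain a flow in~$\cN\cup\cW$ with net outflow~$s(v)$ at every vertex~$v$.

\smallskip
\emph{Step~2: Rounding.}
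We apply Lemma~\ref{lem:round} with three bundles at each vertex, namely the arcs of~$\cN$ that leave it, those that enter it with a positive value, and those that enter it with a negative value.
By~\eqref{eq:in}, each vertex is now entered in~$\cN$ by at most one arc of value~$+1$, at most one arc of value~$-1$, and otherwise by arcs of value~0.
The arcs of~$\cN$ leaving a vertex carry at most two units in total, and each link of~$\cW$ carries at most $n^{\cO(1)}$ units.

Let $F$ be the set of edges of~$\cA_{m,n}$ that correspond to arcs with a nonzero value leaving an exceptional node.
Each of them carries one unit from its even end to its odd end.
So every exceptional node~$X$ has degree~$|s(X)|$ in~$F$, and hence degree~2 in $F':=F\cup\{S_0S_1\}$.
By~\eqref{eq:z}, at least one of its edges in~$F$ comes from an arc leaving~$X$.
This edge leads to a cube with a larger value of~$d+e$, so no cycle of~$F'$ consists of exceptional nodes only.
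A large cube contains at most one even end and at most one odd end of edges of~$F$, and these differ from~$S_0$ and~$S_1$.
Consequently, $F'$ is a union of disjoint paths whose ends lie in large cubes and whose inner nodes are exactly the exceptional nodes.

\smallskip
\emph{Step~3: A spanning tree.}
By Lemma~\ref{lem:leave}~(ii) and Hall's theorem, we can assign to every large cube~$Q$ that is not huge a cube~$Q'$ with $p(Q,Q')>0$, so that no cube is assigned twice.
By Lemma~\ref{lem:leave}~(i), these links have width at least~$D$, and following them leads from any large cube to a huge one.
By Lemma~\ref{lem:conn}, they form a connected graph together with~$\cW$.
Let $\cS$ be a spanning tree of this graph.
Every large cube is incident with at most two links of~$\cS$ that are not wide.

\smallskip
\emph{Step~4: Connectors.}
A \emph{connector} from~$Q$ to~$Q'$ is an edge from an even node of~$Q$ to an odd node of~$Q'$.
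We select one connector for each unit of flow that passes directly from a large cube~$Q$ to a large cube~$Q'$.
For every link of~$\cS$ we select two more connectors, one in each direction.
The ends of the connectors and of the paths of~$F'$ are called \emph{terminals}.

We first select the connectors for the arcs of~$\cN$ and for the links of~$\cS$ that are not wide.
Together with~$F'$ they create at most~10 terminals in each cube: two for entering arcs, two for leaving arcs, four for~$\cS$, and the nodes~$S_0$ and~$S_1$.
By Lemma~\ref{lem:links}~(ii) there are at least $2^{D-1}$ disjoint candidates for each connector, so we can keep all these terminals distinct.

The remaining connectors belong to wide links.
By Lemma~\ref{lem:links}~(i) and Step~2, there is a bound $K=n^{\cO(1)}$ on the total number of terminals in any cube.
We select these connectors one by one, so that both ends have distance greater than $D+2\log_2K=\cO(\log n)$ from all earlier terminals in their respective cubes.
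This rules out at most $n^{\cO(\log n)}$ nodes.
There are at least $2^{L-6}$ disjoint candidates, so one of them can be used.

We check that the terminals of each large cube~$Q$ are balanced.
Every unit of flow out of~$Q$ gives an even terminal, and every unit into~$Q$ gives an odd one.
The signs of these terminals thus sum to~$s(Q)$, which cancels the signs of those among $S_0,S_1$ that lie in~$Q$.
Every link of~$\cS$ at~$Q$ contributes one terminal of each parity, and there is at least one such link.
So the terminals of~$Q$ satisfy the assumptions of Lemma~\ref{lem:pairing}.

\smallskip
\emph{Step~5: Expanding the cubes.}
The connectors and the paths of~$F'$ form a multigraph on the large cubes.
It is connected because of~$\cS$, and all its degrees are even.
An Euler tour gives a cycle that consists of all connectors, all paths of~$F'$, and auxiliary edges that pair up the terminals within each cube.
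We now treat the large cubes one at a time.
Deleting the auxiliary edges in~$Q$ cuts the current cycle into paths, whose ends define a pairing~$M$ of the terminals of~$Q$.
Lemma~\ref{lem:pairing} gives a Hamilton cycle in~$Q+M$ through~$M$, and we replace each edge of~$M$ by its path.
The new cycle visits all nodes of~$Q$ and uses the same edges as before outside of~$Q$.
After the last cube, we have a cycle through all nodes of~$\cA_{m,n}$ that contains the extra edge~$S_0S_1$ and no auxiliary edges.
Deleting the extra edge leaves a Hamilton path from~$S_0$ to~$S_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
Apply Theorem~\ref{thm:lace} to the two ends of an edge of~$\cA_{m,n}$, and add this edge to the resulting path.
\end{proof}

\section{Open questions}
\label{sec:open}

Our proof needs cubes of high dimension, so it says nothing about small values of~$m$ and~$n$.
We expect that they behave in the same way.

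\begin{conjecture}
The graph~$\cA_{m,n}$ has a Hamilton cycle for all odd~$m,n$ with $mn\geq 3$.
\end{conjecture}

The rounding in Step~2 takes place in a network of exponential size.
Can a Hamilton cycle in~$\cA_{m,n}$ be traversed with delay and memory polynomial in~$m+n$?
If $mn$ is even, is there a cycle through all nodes of the smaller partition class?
Finally, it would be interesting to answer Edelman's question for complete multipartite graphs with more than two parts.
There, the symmetry under all permutations of~$[m]$, which we used to apply Lemma~\ref{lem:mirror}, is in general not available.

\end{document}
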